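\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}{\noindent\mbox{{\bf Proof}: }}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Exchanging ground states tells mushrooms apart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fulling and Kuchment proved that the two domains in a Penrose--Lifshits
mushroom pair, despite their common length spectrum, generically have
different Dirichlet spectra. We give a proof that needs no perturbation
theory of eigenvalues. It consists in exchanging the maximum and the minimum
of two ground states inside a small disc.
\end{abstract}

\section{Introduction}

An idea of R.~Penrose about illumination (see \cite{Rau}) led M.~Lifshits to
pairs of noncongruent smooth planar billiards whose closed geodesics have the
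same lengths. R.~Melrose \cite{Me} discusses them as examples of domains with
the same wave invariants, meaning that the traces of
$\cos(t\sqrt{-\Delta})$ agree modulo a smooth function of $t$. S.~Zelditch
\cite{Zeld} asked whether the Dirichlet spectra must agree as well, and
S.~A.~Fulling and P.~Kuchment \cite{FK} showed that generically they do not.
They differentiate the lowest eigenvalue with respect to the shape by the
Rayleigh--Hadamard formula, and use Holmgren's theorem to see that the two
derivatives differ. The review \cite{GT} follows their treatment, and we know
of no other proof.

In this note we compare the two eigenvalues directly, without differentiating
or estimating either of them. We cut two ground states along a small circle and
reassemble the pieces into two trial functions with the same total energy.
This takes only the Rayleigh principle and textbook elliptic regularity. The
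resulting lemma applies to all sufficiently small bumps at a suitable point,
whatever their shape, and it yields both theorems of \cite{FK} at once.

\section{Main result}

Let $E=\{x^2/a^2+y^2/b^2<1,\ y>0\}$, where $a>b$, be a half-ellipse with foci
$(\pm c,0)$. As in \cite{FK}, a tilde denotes the reflection $x\mapsto-x$, and
mirror images are called \emph{dual}. Attach two bumps below the major axis,
$B_1$ along part of $[-a,-c]$ and $B_2$ along part of $[c,a]$, so that
$\Omega=E\cup B_1\cup B_2$ is a smooth domain. (Domains are bounded and
connected, and smooth means $C^\infty$.) The $B_j$ are not dual exactly when
$\Omega\ne\tilde\Omega$. Now attach a third bump $M$ below the axis and between
the foci, with neither $M$ nor $\tilde M$ touching the $B_j$ below the axis.
The smooth domains
\[
 \Omega_1=\Omega\cup M,\qquad \Omega_2=\Omega\cup\tilde M
\]
form a \emph{Penrose--Lifshits mushroom pair}.

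\begin{theorem}[\cite{FK}]\label{T:main}
For any nondual $B_1$ and $B_2$, one can choose $M$ so that $\Omega_1$ and
$\Omega_2$ share their length spectrum and wave invariants, while their lowest
Dirichlet eigenvalues differ.
\end{theorem}

\pf Let $K$ be the closure of $B_1\cup B_2\cup\tilde B_1\cup\tilde B_2$. Fix a
small self-dual bump $N$ at the middle of the focal segment, and an open disc
$G$ centered at its tip on the minor axis. Take them so small that $\overline G$
lies in $\{y<0\}$ and $\overline N\cup\overline G$ misses $K$. We shall put
$M=N\cup m$, where $m$ is a tiny bump on $N$ inside $G$. Then $\Omega_1$ agrees
with $\Omega_2$ off $\overline G$, and with $\tilde\Omega_2=\tilde\Omega\cup M$
off $K$.

\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw[thick] (4,0) arc (0:180:4 and 3.2)
 .. controls (-4,-0.5) and (-3.8,-0.8) .. (-3.5,-0.8)
 .. controls (-3,-0.8) and (-3.1,0) .. (-2.6,0) -- (-1.3,0)
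 .. controls (-0.7,0) and (-0.9,-1.2) .. (0,-1.2)
 .. controls (0.9,-1.2) and (0.7,0) .. (1.3,0) -- (2.6,0)
 .. controls (3.1,0) and (2.9,-1.4) .. (3.5,-1.4)
 .. controls (3.9,-1.4) and (4,-0.6) .. (4,0);
\draw[dashed] (0,-1.2) circle (0.7);
\draw[thick,fill=gray] (0.24,-1.17) .. controls (0.45,-1.5) and (0.7,-1.3)
 .. (0.5,-1.01);
\fill (-2.4,0) circle (0.06) (2.4,0) circle (0.06);
\node at (0,1.6) {$E$};
\node at (-3.55,-0.3) {$B_1$};
\node at (3.5,-0.5) {$B_2$};
\node at (0,-0.2) {$N$};
\node at (-1,-1.6) {$G$};
\node at (0.15,-1.55) {$m$};
\end{tikzpicture}
\end{center}

We begin with the length spectra, where the argument is the known one
\cite{Me,FK} and works for every $m$. Geodesics are understood in the
generalized sense of \cite{MS}: they may graze the boundary or glide along it,
and their velocity changes only at the boundary, in the direction of the inner
normal. For a state with position $(x,y)$ and unit velocity $(\xi,\eta)$, put
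$J=(x\eta-y\xi)^2-c^2\eta^2$. This quantity is constant on straight lines. On
the ellipse it equals $b^2-a^2b^2(x\xi/a^2+y\eta/b^2)^2$, so it survives
reflection and gliding there. Call a state \emph{inner} if either $y\ge0$ and
$J<0$, or $y<0$ and $(x,y)\in\overline N\cup\overline G$. Call all other states
\emph{outer}. On the major axis $J=(x^2-c^2)\eta^2$, so states over $K$ are
outer, while those over $\overline G$ are inner.

The type is constant along a geodesic. This is clear above the axis and below
it, and the last formula for $J$ shows it where the geodesic meets the axis
with $\eta\ne0$. If $y=\eta=0$, the geodesic stays on the axis. Indeed, at the
vertices it is reflected head-on. Near any other point of the axis the boundary
can only push it upward, so it remains in $y\ge0$, where the normal is vertical
and $|\xi|=1$ persists. It follows that $\Omega_1$ has the same outer geodesics
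as $\Omega_2$, and the same inner geodesics as $\tilde\Omega_2$. Hence the
length spectra agree, with multiplicities. By propagation of singularities the
wave traces then agree modulo smooth functions \cite{Me}; that deduction is
written out in Section~\ref{S:comments}.

We turn to the eigenvalues. Functions are extended by zero, $\|\cdot\|$ is the
norm of $L^2(\mathbb R^2)$, and $\lambda(U)$ is the lowest Dirichlet eigenvalue
of a smooth domain $U$. We use the following textbook facts
(\cite[Chapter 6]{Ev}, \cite[Section 4.4]{Ho}). The number $\lambda(U)$ is the
minimum of $\|\nabla f\|^2/\|f\|^2$ over $H^1_0(U)$. The minimizers are the
multiples of the ground state, which has norm $1$, is positive in $U$, and is
smooth in $\overline U$. In particular, enlarging $U$ strictly lowers
$\lambda(U)$. Weak solutions of $\Delta w+\mu w=0$ are real analytic. If $\mu$
and the $H^1$ norms are bounded, they are locally bounded in $C^2$, up to any
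smooth boundary arc on which they vanish.

A \emph{bump} on $U$ is any nonempty set $m$, disjoint from $U$, for which
$U\cup m$ is again a smooth domain.

\begin{lemma}\label{L:exchange}
Let $U\ne V$ be smooth domains with $\lambda(U)=\lambda(V)$ that coincide in an
open disc $G$ centered on their boundary. Then there is a point
$p\in G\cap\partial U$ such that $\lambda(U\cup m)\ne\lambda(V\cup m)$ for every
bump $m$ in a sufficiently small neighborhood of $p$.
\end{lemma}

\noindent{\bf Proof of the lemma.} Let $u$ and $v$ be the ground states,
$\lambda$ their common eigenvalue, and $\nu$ the inner normal.

\emph{The point.} Suppose that $\partial_\nu u=\partial_\nu v$ on all of
$G\cap\partial U$. By Green's formula, $u-v$ is then a weak solution of
$\Delta w+\lambda w=0$ in the whole disc $G$, and it vanishes on
$G\setminus\overline U$. By analyticity, $u=v$ in $G$, and hence on a component
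$C$ of $U\cap V$. At each point of $\partial C$ one of $u,v$ vanishes, so both
do. Thus $\partial C$ meets neither $U$ nor $V$, and $U=C=V$, which was
excluded.

We may therefore assume that $\partial_\nu u(p)<\partial_\nu v(p)$ at some
$p\in G\cap\partial U$. Multiply $v$ by a constant slightly less than $1$, so
that this inequality persists and $\|v\|<1$. Let $d$ be the distance to
$\partial U$. There are then a $\kappa>0$ and a disc $D$ about $p$, with
$\overline D\subset G$, such that
\begin{equation}\label{E:gap}
 v-u\ge\kappa d\quad\text{in }U\cap\overline D.
\end{equation}

\emph{The circle.} Let $g$ be the ground state of $U\cup m$. As $m$ shrinks to
$p$, we have $g\to u$ in $L^2$. Indeed, $\|\nabla g\|^2<\lambda$, so by
Rellich's theorem every sequence of such $g$ has a subsequence converging in
$L^2$ and weakly in $H^1$. The limit is a nonnegative element of $H^1_0(U)$ with
norm $1$ and Rayleigh quotient at most $\lambda$, so it is $u$. By the local
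$C^2$ bounds, the convergence also holds in $C^1$ on $\overline U$ away from
$p$. There $g-u$ vanishes on $\partial U$, so $|g-u|\le\kappa d$ on
$U\cap\partial D$ once $m$ is small. With (\ref{E:gap}), this gives
\begin{equation}\label{E:circle}
 g\le v\quad\text{on }\partial D.
\end{equation}

\emph{The exchange.} Put
\[
 (h,k)=\bigl(\max(v,g),\,\min(v,g)\bigr)\ \text{ in }D,\qquad
 (h,k)=(v,g)\ \text{ outside }D.
\]
By (\ref{E:circle}) both functions are Lipschitz. Since $m\subset D$ and
$U\cap D=V\cap D$, we have $h\in H^1_0(V\cup m)$ and $k\in H^1_0(U)$. Also
$\|h\|<1$ for small $m$, because $g\to u$ and $u\le v$ in $D$ imply $h\to v$
in $L^2$.

Let $Q(f)=\|\nabla f\|^2-\lambda\|f\|^2$. At almost every point, $h$ and $k$
with their gradients are just $v$ and $g$ with theirs, in some order. Hence
\[
 Q(h)+Q(k)=Q(v)+Q(g).
\]
Here $Q(v)=0$, and $Q(k)\ge0$ by the Rayleigh principle for $U$. The Rayleigh
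principle for $V\cup m$ now gives
\[
 \bigl(\lambda(V\cup m)-\lambda\bigr)\|h\|^2\le Q(h)\le Q(g)
 =\lambda(U\cup m)-\lambda<0.
\]
As $\|h\|<1$, we conclude that $\lambda(V\cup m)<\lambda(U\cup m)$. The lemma is
proved.

\medskip
Apply the lemma to the distinct congruent domains $U=\Omega\cup N$ and
$V=\tilde\Omega\cup N$. Then $U\cup m=\Omega_1$ and $V\cup m=\tilde\Omega_2$,
so $\lambda(\Omega_1)\ne\lambda(\Omega_2)$, and Theorem~\ref{T:main} follows.

\medskip
The generic statement requires no further work.

\begin{theorem}[\cite{FK}]\label{T:generic}
Fix nondual $B_1$ and $B_2$. The mushroom pairs that are not isospectral form an
open dense set in the $C^\infty$ topology.
\end{theorem}

\pf The set is open because, by the min--max principle, each eigenvalue depends
continuously on the domain. If a pair is isospectral, apply
Lemma~\ref{L:exchange} to $U=\Omega_1$ and $V=\tilde\Omega_2$, with a small disc
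$G$ centered on $\partial M$ below the axis. The bump $m$ can be taken
arbitrarily small in $C^\infty$, and the pair built from $M\cup m$ is not
isospectral.

\section{Comments and acknowledgments}\label{S:comments}

\begin{itemize}
\item Lemma~\ref{L:exchange} also applies to $U=\Omega$ and $V=\tilde\Omega$,
giving nonisospectral pairs with a small bump placed directly on the focal
segment, as in \cite{FK}. The pedestal $N$ serves only to keep $m$ away from the
geodesic along the major axis, which is a limit of both inner and outer states.

\item For the wave traces, \cite{FK} refers to \cite{Me}. We add a proof for
the pair in Theorem~\ref{T:main}; it is independent of the eigenvalue argument.
It uses the theorem of Melrose and Sj\"ostrand (\cite{MS},
\cite[Theorem 24.5.3]{Ho}): in any region where $w$ solves the wave equation
with the Dirichlet condition on a smooth boundary, the boundary wave front set
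of $w$ is a union of maximally continued generalized geodesics. This set lies
over exactly those points where $w$ fails to be smooth up to the boundary.

Let $W_U(t)$ be $\cos(t\sqrt{-\Delta})$ on $L^2(U)$ and zero on its orthogonal
complement, and fix $f\in L^2(\mathbb R^2)$. Suppose that $U$ and $U'$ agree off
a compact set $X$. Off $X$, the function $(W_U-W_{U'})f$ solves the Dirichlet
wave problem and, by finite propagation speed, vanishes near $t=0$. So each of
its singularities off $X$ lies on a geodesic that reaches $X$. Now consider
\begin{align*}
 W&=(W_{\Omega_1}-W_{\Omega_2})+(W_{\tilde\Omega_1}-W_{\tilde\Omega_2})\\
  &=(W_{\Omega_1}-W_{\tilde\Omega_2})+(W_{\tilde\Omega_1}-W_{\Omega_2}).
\end{align*}
Applied to $f$, the two terms of the first line have only inner singularities
off $\overline G$, and hence none over $K$. Those of the second line have only
outer singularities off $K$, and hence none over $\overline G$. Elsewhere the
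four domains agree, and a singularity of $Wf$ would be both inner and outer.
Thus $t\mapsto W(t)f$ is a smooth $L^2$-valued function.

For $\rho\in C_0^\infty(\mathbb R)$ put
$T_\tau=\int\rho(t)e^{i\tau t}W(t)\,dt$. Integration by parts and the uniform
boundedness principle show that the operator norm of $T_\tau$ is
$O(|\tau|^{-\infty})$. Let $P$ be the orthogonal projection onto the span of the
eigenfunctions of the four domains with frequencies $\omega\le2|\tau|$. By
Weyl's law its rank is $O(\tau^2)$, so $\Tr T_\tau P=O(|\tau|^{-\infty})$. The
trace norm of $T_\tau(1-P)$ is at most
\[
 \sum_{\omega>2|\tau|}\bigl(|\hat\rho(\omega-\tau)|
 +|\hat\rho(-\omega-\tau)|\bigr)=O(|\tau|^{-\infty}).
\]
So $\Tr T_\tau$ decreases rapidly. It is the Fourier transform of
$2\rho\,(\Tr W_{\Omega_1}-\Tr W_{\Omega_2})$, and therefore the two wave traces
differ by a smooth function.
\end{itemize}

Both theorems are due to Fulling and Kuchment \cite{FK}. So is the idea, reused
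in the first step of Lemma~\ref{L:exchange}, of playing unique continuation
against the positivity of the ground state. That a maximum and a minimum
together conserve energy is classical. It underlies the strong subadditivity of
capacity and the method of polarization \cite{BS}, which Anoop and Ashok Kumar
\cite{AK} use to compare first eigenvalues under domain variations. Polarization
exchanges a function with its mirror image across a line. What is added here is
an exchange between two different ground states, confined to a small disc, which
needs no inclusion between $\tilde B_1$ and $B_2$.

\begin{thebibliography}{99}
\bibitem{AK} T.~V. Anoop and K. Ashok Kumar, Domain variations of the first
eigenvalue via a strict Faber--Krahn type inequality, arXiv:2202.04033.

\bibitem{BS} F. Brock and A.~Yu. Solynin, An approach to symmetrization via
polarization, \emph{Trans. Amer. Math. Soc.} {\bf 352} (2000), 1759--1796.

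\bibitem{Ev} L.~C. Evans, \emph{Partial Differential Equations}, 2nd ed., Amer.
Math. Soc., Providence, 2010.

\bibitem{FK} S.~A. Fulling and P. Kuchment, Coincidence of length spectra does
not imply isospectrality, \emph{Inverse Problems} {\bf 21} (2005), 1391--1395;
arXiv:math/0505200.

\bibitem{GT} O. Giraud and K. Thas, Hearing shapes of drums: mathematical and
physical aspects of isospectrality, \emph{Rev. Mod. Phys.} {\bf 82} (2010),
2213--2255.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators}, vols. I and III, Springer, Berlin, 1983 and 1985.

\bibitem{Me} R.~B. Melrose, The inverse spectral problem for planar domains,
\emph{Proc. Centre Math. Appl. Austral. Nat. Univ.} {\bf 34} (1996), 137--160.

\bibitem{MS} R.~B. Melrose and J. Sj\"ostrand, Singularities of boundary value
problems I, II, \emph{Comm. Pure Appl. Math.} {\bf 31} (1978), 593--617;
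{\bf 35} (1982), 129--168.

\bibitem{Rau} J. Rauch, Illumination of bounded domains, \emph{Amer. Math.
Monthly} {\bf 85} (1978), 359--361.

\bibitem{Zeld} S. Zelditch, The inverse spectral problem, \emph{Surveys in
Differential Geometry} {\bf IX} (2004), 401--467; arXiv:math/0402356.
\end{thebibliography}

\end{document}
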